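\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[ruled,vlined]{algorithm2e}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem*{itheorem}{Informal Theorem}
\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\E}{\mathbb{E}}

\title{Online Packet Routing on a Line via Myopic Block Packing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study online throughput maximization on a directed line of $n$ nodes with buffers of size $B$. Even and Medina asked whether a constant competitive ratio is possible, and whether a logarithmic ratio can be achieved by a distributed algorithm. We answer both questions. For every $B\ge4$ we give a deterministic $O(\log n)$-competitive algorithm in which each node sees only its own packets and a clock. For every $B$ we show that all online algorithms, even randomized and centralized ones, have ratio $\Omega(\log n/\log\log n)$. The lower bound holds when all packets share one destination, and for this case and $B\ge 4$ we give a matching deterministic algorithm, improving the $O(\log n)$ bound of Azar and Zachut. Both algorithms select packets myopically in a hierarchy of blocks, a step that we analyze in the style of Ben Eliezer and Nisan.
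\end{abstract}

\section{Introduction}

\subsection{Background: Routing with Bounded Buffers}

A router has limited memory and must discard the packets that it cannot hold. Aiello, Kushilevitz, Ostrovsky and Ros\'en~\cite{AKOR03} proposed to judge a routing algorithm by the number of packets that it delivers, relative to an offline schedule that uses the same links and buffers. The problem is difficult already on a directed line. A packet that is forwarded early may occupy a buffer just when a burst arrives there, and so may a packet that is held back.

Greedy protocols on the line have competitive ratio $\Omega(\sqrt n)$~\cite{AKOR03}, and the distributed Nearest-to-Go protocol achieves $\tilde O(\sqrt n)$~\cite{AKK09}. Centralized algorithms do much better. Randomized ratios of $O(\log^3 n)$, $O(\log^2 n)$ and $O(\log n)$ were obtained by Angelov, Khanna and Kunal~\cite{AKK09}, by Azar and Zachut~\cite{AZ05}, and by Even and Medina~\cite{EM17}, respectively. Even, Medina and Patt-Shamir~\cite{EMP15} obtained $O(\log n)$ deterministically when buffer sizes and link capacities are both at least $5$. For \emph{information gathering}, where all packets have the same destination, a deterministic $O(\log n)$ ratio is known~\cite{AZ05}. The offline problem has a constant-factor approximation~\cite{EMR16}.

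Even and Medina~\cite{EM17} singled out two open problems for the line:
\begin{enumerate}
\item Obtain a constant competitive ratio, or rule one out.
\item Obtain a logarithmic competitive ratio with a distributed algorithm.
\end{enumerate}
To our knowledge, no super-constant lower bound was known for centralized algorithms with $B\ge2$, and no distributed algorithm was known to beat $\tilde O(\sqrt n)$.

The first part of this paper resolves both problems. The second part determines the optimal ratio for information gathering up to a constant factor.

\subsection{Online Routing on a Line}

\subsubsection{The Model}

The nodes are $0,\dots,n-1$, there is a link from each $v<n-1$ to $v+1$, and each node has a buffer for $B$ packets. An oblivious adversary injects finitely many packets. Packet $x$ has a destination $d(x)$ to the right of its injection node. Each step $t=0,1,\dots$ has two parts:
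\begin{enumerate}
\item Every node may forward one packet from its buffer. A packet that reaches its destination is delivered and leaves the network.
\item New packets are injected. Every node keeps at most $B$ of the packets that it now has and drops the others.
\end{enumerate}
Let $\ALG$ and $\OPT$ be the numbers of packets eventually delivered by the algorithm and by the best offline schedule. An algorithm is \emph{$c$-competitive} if $\E[\ALG]\ge\OPT/c-a$ on all inputs, for some $a$ that does not depend on the input. Our algorithms have $a=0$. We call a packet \emph{nearer} than another if its destination is smaller.

\begin{definition}
An algorithm is \emph{local} if the decisions of node $v$ depend only on $n$, $B$, $v$, the step number, and the packets that have visited $v$. In particular, it sends no control messages.
\end{definition}

\subsubsection{Algorithms for Routing on a Line}

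Our analysis of packet selection is in the style of the work of Ben Eliezer and Nisan~\cite{BN25} on packing transactions into the blocks of a blockchain. They show that filling each block myopically, to within a factor $\lambda$ of the best choice for that block, secures a $\lambda/(1+\lambda)$ fraction of the offline optimum. Their proofs split the optimum into the part that the algorithm also serves and a remainder. For EIP-1559, the remainder is bounded with the help of prices times capacities. They also batch consecutive blocks into larger ones.\footnote{Guarantees of this kind for greedy choice go back to Fisher, Nemhauser and Wolsey~\cite{FNW78}.}

A transaction waits for a later block at no cost in space, whereas a packet needs buffer room to wait, and more room is available farther away. We therefore work at every scale at once. This gives a forest of blocks, in which each block passes its contents to a larger one. The myopic guarantee carries over, and it does not degrade with the height of the forest.

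\begin{itheorem}[see Theorem~\ref{thm:forest}]
Suppose that each block can hold a $\lambda$ fraction of what the optimum could send through it. If every block myopically keeps the nearest packets offered to it, then the number of packets that survive is at least $\frac{\lambda}{1+\lambda}\OPT$.
\end{itheorem}

A myopic choice needs no knowledge of other blocks, and it can be computed by comparing packets as they meet at nodes. Giving each scale its own share of the links and buffers then answers the second question.

\begin{itheorem}[see Theorem~\ref{thm:local}]
For every $B\ge4$ there is a deterministic local $O(\log n)$-competitive algorithm.
\end{itheorem}

The space-time grid and its tilings are standard tools for this problem~\cite{AZ05,EM17,EMR16}, and hierarchical partitions of the line appear in~\cite{AKK09,AZ05}. Our forest resembles a fat-tree~\cite{L85} whose switches are systolic priority queues~\cite{L79}. Keeping the nearest packets is the classical rule for interval scheduling~\cite{FN95}.

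\subsubsection{Lower Bounds}

The answer to the first question is negative.

\begin{itheorem}[see Theorem~\ref{thm:lower}]
For every $B\ge1$, every randomized centralized online algorithm has competitive ratio $\Omega(\log n/\log\log n)$, even if all packets have the same destination.
\end{itheorem}

The input strikes a random half of the line, pauses, and strikes a random half again, and each strike is recursively of the same form. The offline schedule uses the pauses to move its packets out of the way. An online algorithm does not know where to move them.

\subsection{Information Gathering}

With a single destination, the factor $\log\log n$ in the lower bound is real.

\begin{itheorem}[see Theorem~\ref{thm:gather}]
For every $B\ge4$ there is a deterministic centralized $O(\log n/\log\log n)$-competitive algorithm for information gathering.
\end{itheorem}

We use a forest with only $H=O(\log n/\log\log n)$ levels, whose scales grow by a factor of $H$. Each level still needs only a $1/H$ share of the buffers, but it may briefly need a constant share of a link. To let all levels use a link together, we plan as if packets could also move \emph{left}. Each level myopically picks the direction that cancels the traffic of the levels above it. The plan is then executed with rightward moves only. Like the algorithm of~\cite{AZ05}, ours passes through a fractional schedule.

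\subsubsection{Summary of Results and Paper Organization}

Table~\ref{tab:results} lists our bounds. For arbitrary destinations, a gap of $\log\log n$ remains between them. Our algorithms do not cover $B\le3$, and we treat only links of unit capacity.

\begin{table}[ht]
\caption{Competitive ratios on the line. The new upper bounds are deterministic and assume $B\ge4$.}
\label{tab:results}
\centering\small
\begin{tabular}{@{}llll@{}}
\toprule
Setting & Previous & This paper & Theorem\\
\midrule
Any destinations, distributed & $\tilde O(\sqrt n)$ \cite{AKK09} & $O(\log n)$ & \ref{thm:local}\\
Any destinations, centralized & $O(\log n)$, randomized \cite{EM17} & $O(\log n)$ & \ref{thm:local}\\
One destination, centralized & $O(\log n)$ \cite{AZ05} & $O(\log n/\log\log n)$ & \ref{thm:gather}\\
\midrule
Lower bound, all of the above & $\Omega(1)$ & $\Omega(\log n/\log\log n)$ & \ref{thm:lower}\\
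\bottomrule
\end{tabular}
\end{table}

\paragraph{Organization of the Paper.}
Section~\ref{sec:alg} proves the guarantee for myopic blocks and derives the local algorithm. Section~\ref{sec:lower} proves the lower bound. Section~\ref{sec:gather} gives the matching algorithm for information gathering.

\section{Online Routing Algorithms}\label{sec:alg}

We first analyze an abstract selection process, and then show how the nodes of the line can carry it out. In all of our algorithms $B\ge4$, and we put
\[
b:=\lfloor (B-1)/3\rfloor\ge1,\qquad\text{so that}\qquad 3b+1\le B\le 6b .
\]

\subsection{Myopic Selection in a Forest of Blocks}

A \emph{block forest} is a rooted forest of bounded height whose vertices are called blocks. Block $\beta$ has an integer capacity $\kappa(\beta)\ge1$ and a threshold $\tau(\beta)$. The threshold of a parent is at least that of its child. Each packet $x$ is assigned a \emph{first block} whose threshold is at most $d(x)$. The \emph{chain} of $x$ consists of this block and those of its ancestors whose thresholds are at most $d(x)$.

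\begin{algorithm}[H]
\caption{Myopic Selection}\label{alg:myopic}
Offer every packet to its first block\;
\ForEach{block $\beta$, children before parents}{
Keep the $\kappa(\beta)$ nearest packets offered to $\beta$ (all of them if there are fewer, ties broken arbitrarily), and reject the others\;
Offer each kept packet to the next block of its chain. If there is none, the packet \emph{survives}\;
}
\end{algorithm}

\begin{theorem}\label{thm:forest}
Let $S$ be the set of survivors and let $\lambda>0$. Let $O$ be any set of packets such that each block $\beta$ lies in the chains of at most $\kappa(\beta)/\lambda$ packets of $O$. Then $|S|\ge\frac{\lambda}{1+\lambda}|O|$.
\end{theorem}

Call $\beta$ \emph{full} if it keeps $\kappa(\beta)$ packets, and \emph{tight} if it is full and all of these packets survive. For a full block, let $D(\beta)$ be the largest destination among the packets that it keeps. We need one lemma, which says that every rejection can be blamed on survivors.

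\begin{lemma}\label{lem:tight}
The chain of every packet $x\notin S$ contains a tight block $\beta$ with $D(\beta)\le d(x)$.
\end{lemma}

\begin{proof}
The block that rejected $x$ is full and has $D\le d(x)$. Let $\beta$ be the highest block in the chain of $x$ with these two properties. Suppose that $\beta$ keeps a packet $y\notin S$. Then $y$ is rejected by a proper ancestor $\beta'$ of $\beta$. We have $\tau(\beta')\le d(y)\le d(x)$, so $\beta'$ lies in the chain of $x$. It is full, and $D(\beta')\le d(y)\le d(x)$. This contradicts the choice of $\beta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:forest}]
We assign prices in $\{0,1\}$ from the roots downwards. A tight block $\beta$ gets price $1$, unless it has a proper ancestor $\beta'$ of price $1$ with $\tau(\beta')\le D(\beta)$. All other blocks get price $0$. Let $P$ be the set of blocks of price $1$.

The chain of a survivor $z$ contains at most one block of $P$. Indeed, if it contained $\beta\in P$ and a proper ancestor $\beta'\in P$, then $\tau(\beta')\le d(z)\le D(\beta)$, which the pricing rule forbids. Since the blocks of $P$ are tight, $\sum_{\beta\in P}\kappa(\beta)\le|S|$.

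The chain of a packet $x\notin S$ contains at least one block of $P$. To see this, take $\beta$ from Lemma~\ref{lem:tight}. Either $\beta\in P$, or $\beta$ has an ancestor $\beta'\in P$ with $\tau(\beta')\le D(\beta)\le d(x)$, and then $\beta'$ lies in the chain of $x$. Therefore
\[
|O|=|O\cap S|+|O\setminus S|\le|S|+\sum_{\beta\in P}\frac{\kappa(\beta)}{\lambda}\le\Big(1+\frac1\lambda\Big)|S|.\qedhere
\]
\end{proof}

\subsection{A Local Algorithm for Arbitrary Destinations}

\begin{theorem}\label{thm:local}
For every $n\ge2$ and $B\ge4$, Algorithm~\ref{alg:local} is deterministic and local, and satisfies $\OPT\le(42\lfloor\log_2 n\rfloor+43)\cdot\ALG$.
\end{theorem}

\paragraph{The grid.}
We identify node $v$ at the end of step $t$ with the point $(v,r)$, where $r=t-v$ is called the \emph{row}. From $(v,r)$, a forwarded packet moves to $(v+1,r)$ and a stored packet moves to $(v,r+1)$. So each point holds at most $B$ packets and sends at most one along its row. We regard the network as empty and idle before step $0$.

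Let $L=\lfloor\log_2n\rfloor$ and $K=6(L+1)$. For $0\le i\le L$ put $m_i=2^iK$ and $h_i=bm_i$. For integers $X,Y$, the \emph{tile} $(i,X,Y)$ of level $i$ consists of the points with
\[
v\in[Xm_i,(X+1)m_i)\qquad\text{and}\qquad r\in[Yh_i,(Y+1)h_i).
\]
We call these two intervals \emph{strip} $X$ and \emph{period} $Y$ of level $i$. For $i<L$, the parent of a tile is the tile of level $i+1$ that contains it.

\paragraph{The blocks.}
There are two kinds of blocks.
\begin{itemize}
\item For each node $v$ and each level-$0$ period $Y$ there is a \emph{node block} $(v,Y)$, with capacity $b$ and threshold $v+1$. It is the first block of the packets injected at $v$ during period $Y$. Its parent is $(v+1,Y)$ if $v+1$ is a node in the same level-$0$ strip as $v$. Otherwise its parent is the level-$1$ tile that contains node $v$ during this period.
\item Each tile $(i,X,Y)$ with $i\ge1$ is a \emph{tile block}, with capacity $2^ib$ and threshold $(X+3)m_i$.
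\end{itemize}
Thresholds increase from child to parent, since $2(\lfloor X/2\rfloor+3)\ge X+5$. For $X\ge0$ the thresholds at level $L$ exceed $n$, so no chain reaches that level.

\paragraph{Lanes and shelves.}
Identify the residues modulo $K$ with the pairs $(i,j)$, $0\le i\le L$, $0\le j\le5$. The \emph{color} of a node or of a row is its residue. Each node reserves one slot for the packet that it will forward next, $b$ slots for a \emph{shelf}, and $b$ slots for each of two \emph{inboxes}. One inbox belongs to the current level-$0$ period and the other to the previous one. When a new period begins, the contents of the older inbox are dropped and its slots are reused. A tile $Q=(i,X,Y)$ owns the following resources.
\begin{itemize}
\item Its \emph{lanes} are the rows of color $(i,X\bmod 6)$ in the level-$i$ period $Y+1$ if $i=0$, or $Y+2$ if $i\ge1$, restricted to the nodes in $[Xm_i,(X+6)m_i)$. There are $2^ib$ lanes.
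\item If $i\ge1$, it owns the shelves of the nodes of color $(i,Y\bmod6)$ in the level-$i$ strip $X+2$, during the rows $[Yh_i,(Y+3)h_i)$. There are $2^i$ such shelves.
\end{itemize}
Every point lies on a lane of exactly one tile: the color of its row gives $i$ and $X\bmod6$, the row then gives $Y$, and the node gives $X$. In the same way, a shelf has at most one owner at each point. A node can compute both owners from $v$ and $t$.

\begin{algorithm}[H]
\caption{Local Routing, at the point $(v,r)$}\label{alg:local}
Add the injected packets to the current inbox, and keep the $b$ nearest packets in it\;
Let $Q$ be the tile whose lane contains $(v,r)$. Let $z$ be the packet that has just arrived from $v-1$, if there is one and it was not delivered here. Choose the packet to forward by the first rule that applies:\\
\textbf{(a)} If $Q$ has level $0$ and $v$ is in the strip of $Q$: add $z$ to the previous inbox, and forward the nearest packet of that inbox, if any\;
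\textbf{(b)} If $Q$ owns the shelf and there is no $z$: forward a packet from the shelf, if any\;
\textbf{(c)} If the parent $P$ of $Q$ owns the shelf and $d(z)\ge\tau(P)$: put $z$ on the shelf. If the shelf now has $b+1$ packets, remove the farthest one and forward it, or drop it if this is the rightmost shelf of $P$\;
\textbf{(d)} Otherwise forward $z$, if any\;
\end{algorithm}

A node holds at most $3b+1\le B$ packets at the end of a step, so the algorithm is feasible. Theorem~\ref{thm:local} follows from the next two lemmas.

\begin{lemma}\label{lem:implement}
Algorithm~\ref{alg:local} delivers exactly the survivors of a run of Algorithm~\ref{alg:myopic} on this forest.
\end{lemma}

\begin{lemma}\label{lem:cut}
Let $O$ be the set of packets delivered by any schedule. Each block $\beta$ lies in the chains of at most $7K\kappa(\beta)$ packets of $O$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
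Apply Theorem~\ref{thm:forest} with $\lambda=1/(7K)$. The ratio is $1+7K=42L+43$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:implement}]
\emph{Node blocks.} Let $v$ be in the strip of $Q=(0,X,Y)$. At the end of period $Y$, the inbox of $v$ has the $b$ nearest packets injected at $v$ in that period. Discarding the others does not affect the $b$ nearest packets offered to $(v,Y)$. During period $Y+1$, the $b$ lanes of $Q$ pass through $v$.

Pad the inbox and the arriving lanes with dummy packets whose destination is infinite. Each lane then adds one item to the inbox and removes the nearest of the $b+1$ items in it. So the inbox always holds the $b$ farthest items that it has seen. After the last lane it has seen $2b$ items, and the $b$ nearest have left on the lanes. By induction along the strip, the lanes leaving $v$ carry exactly the packets kept by $(v,Y)$.

\emph{Geometry.} Let $Q=(i-1,X',Y')$ be a child of the tile $P=(i,X,Y)$, so that $X'\in\{2X,2X+1\}$ and $Y'\in\{2Y,2Y+1\}$. The lanes of $Q$ lie in the rows $[Yh_i,(Y+2)h_i)$, and
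\begin{equation}\label{eq:geometry}
(X'+3)m_{i-1}\le(X+2)m_i,\qquad \tau(P)=(X+3)m_i\le(X'+6)m_{i-1}.
\end{equation}
Rules (a) and (b) act on a lane of $Q$ only at nodes smaller than $(X'+3)m_{i-1}$. Hence each lane of $Q$ is loaded before it reaches the shelves of $P$. It passes all of these shelves while $P$ owns them, and does so before any lane of $P$. If its packet has a destination smaller than $\tau(P)$, then only rule (d) acts on it from there on. By \eqref{eq:geometry}, it is delivered before the lane ends.

\emph{Tile blocks.} By induction on the level, the packets offered to $P$ are those on its children's lanes with destination at least $\tau(P)$. By rule (c), the leftmost shelf of $P$ ends up with the $b$ nearest of them and passes the rest on. The next shelf keeps the $b$ nearest of the rest, and so on. Thus the $2^i$ shelves together hold the $\kappa(P)$ nearest packets offered to $P$, and all other offered packets are dropped.

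The $\kappa(P)$ lanes of $P$ then pass the shelves. If some shelf remained nonempty, every lane would have left that node carrying a packet, by rule (b). There would then have been more than $\kappa(P)$ packets on the shelves. So the shelves are empty when $P$ releases them, and the lanes of $P$ carry exactly the packets kept by $P$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cut}]
A packet whose chain contains $\beta$ is injected in a certain rectangle of the grid, and its destination lies to the right of this rectangle. For a tile block, the rectangle is the tile. For a node block $(v,Y)$, it is the part of the level-$0$ tile up to node $v$.

Suppose that the rectangle has $m$ nodes and $h$ rows. At most $h$ packets leave it through its right side, and at most $mB$ leave it from its last row by being stored. For a block of capacity $2^ib$, including node blocks with $i=0$, we have
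\[
h+mB\le 2^iK(b+B)\le7K\cdot2^ib.\qedhere
\]
\end{proof}

\section{Lower Bounds}\label{sec:lower}

In this section the algorithm may be randomized and centralized, and may drop stored packets at any time.

\begin{theorem}\label{thm:lower}
Let $B\ge1$, $k\ge1$ and $n>(4k^2)^{k+1}$. No online algorithm has competitive ratio smaller than $k/8$, even if all packets have destination $n-1$. In particular, every online algorithm has ratio $\Omega(\log n/\log\log n)$.
\end{theorem}

\begin{proof}
Put $R=4k^2$ and $w_j=R^{j+1}$.

\paragraph{Adversarial input.}
We define a random \emph{pattern of depth $j$} on an interval $I$ of $w_j$ nodes. A pattern of depth $0$ lasts one step and injects $B$ packets at every node of $I$. For $j\ge1$, cut $I$ into $R$ consecutive \emph{parts} of $w_{j-1}$ nodes. A \emph{phase} tosses a fresh fair coin to select either the even or the odd parts. It then runs independent patterns of depth $j-1$ on all selected parts simultaneously. A pattern of depth $j$ consists of a phase, a pause of $Bw_{j-1}$ steps, and a second phase.

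The duration satisfies $T_0=1$ and $T_j=2T_{j-1}+Bw_{j-1}$. Since $R\ge4$, induction gives
\begin{equation}\label{eq:duration}
T_j\le 2Bw_j/R .
\end{equation}
Let $N=Bw_k$. The input consists of $M$ independent patterns of depth $k$ on the $w_k$ nodes preceding node $n-1$. Each of them is followed by $N$ steps without injections.

\paragraph{Upper-bounding the algorithm's throughput.}
Fix the coins of the algorithm. The \emph{free space} of an interval is the number of unused slots in its buffers. Define
\[
\gamma_0=1,\qquad 1-\gamma_j=(1-\gamma_{j-1}/2)^2 .
\]
Then $\gamma_j=\gamma_{j-1}(1-\gamma_{j-1}/4)$, so $1/\gamma_j\ge1/\gamma_{j-1}+1/4$ and $\gamma_k\le4/k$.\footnote{The same recurrence governs the throughput of unbuffered butterfly networks~\cite{KS83}.}

Consider a pattern of depth $j$ on $I$, and condition on all coins tossed before it begins. Let $\Phi$ and $\Phi'$ be the free space of $I$ just before and just after the pattern. We claim that
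\begin{equation}\label{eq:free}
\E[\Phi']\ge(1-\gamma_j)\Phi-\frac{3j}{R}\,Bw_j .
\end{equation}
For $j=0$ this says that $\E[\Phi']\ge0$. For $j\ge1$, consider one phase. The free space of each part at the start of the phase does not depend on the coin of the phase. If the part is selected, the induction hypothesis applies to it. If it is not selected, it receives no injections and at most one packet per step from its left. By \eqref{eq:duration} it then loses at most $2Bw_{j-1}/R$ free space.

Each part is selected with probability $1/2$. Summing over the parts, a phase that starts with free space $\Psi$ in $I$ ends with expected free space at least
\[
\Big(1-\frac{\gamma_{j-1}}2\Big)\Psi-\frac12\cdot\frac{3(j-1)+2}{R}\,Bw_j .
\]
During the pause, at most $Bw_{j-1}=Bw_j/R$ packets enter $I$. Combining the two phases and the pause proves \eqref{eq:free}.

Now consider the number of packets that have been delivered or are currently stored. It does not increase between patterns. During a pattern of depth $k$ it increases by $\Phi-\Phi'$ plus the number of deliveries, which is at most $T_k$. Since $\Phi\le N$, inequalities \eqref{eq:duration} and \eqref{eq:free} give
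\[
\E[\ALG]\le M\Big(\gamma_k+\frac{3k+2}{R}\Big)N\le\frac{6MN}{k}.
\]

\paragraph{Optimal offline benchmark.}
Any configuration can be shifted one node to the right in $B$ steps. In each step, every node forwards one of the packets that it held initially, if any remain. If the initial loads are $x_v$, then after $s\le B$ steps node $v$ holds $\max\{x_v-s,0\}+\min\{s,x_{v-1}\}\le B$ packets.

We claim that if $I$ is empty when a pattern of depth $j$ begins, then an offline schedule can end the pattern with at least $(1-j/R)Bw_j$ packets in $I$, without moving any packet into or out of $I$. This is clear for $j=0$.

For $j\ge1$, use the induction hypothesis on each part selected in the first phase. If the second phase will select the other parity, stay idle during the pause. Otherwise drop the contents of the last part, and use the pause to shift everything $w_{j-1}$ nodes to the right. In both cases the parts selected in the second phase are empty, and the induction hypothesis applies to them. Of the $R$ subpatterns, we lose the packets of at most one. The number of packets retained is therefore at least
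\[
(R-1)\Big(1-\frac{j-1}R\Big)Bw_{j-1}\ge\Big(1-\frac jR\Big)Bw_j .
\]
The $N$ steps after a pattern of depth $k$ suffice to deliver all stored packets. Hence $\OPT\ge(1-k/R)MN\ge3MN/4$ for every outcome of the coins.

\paragraph{Competitive ratio.}
For some outcome of the adversary's coins, the algorithm delivers at most $6MN/k$ packets in expectation, while $\OPT\ge3MN/4$. Letting $M$ grow removes the additive constant and gives the bound $k/8$.
\end{proof}

\section{Information Gathering}\label{sec:gather}

We now assume that all packets have destination $n-1$. Let $H\ge2$ be the smallest integer with $H^H\ge n$, so that $H=O(\log n/\log\log n)$.

\begin{theorem}\label{thm:gather}
For every $n\ge 2$ and $B\ge4$, Algorithm~\ref{alg:gather} is deterministic, never drops a packet after accepting it, and satisfies $\OPT\le(154H+1)\cdot\ALG$.
\end{theorem}

\begin{corollary}
For every $B\ge4$, the optimal competitive ratio for information gathering on the line is $\Theta(\log n/\log\log n)$, for deterministic and for randomized algorithms.
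\end{corollary}

The algorithm has three components. \emph{Admission} is myopic selection in a forest of tiles. The \emph{plan} treats each accepted packet as a unit of divisible mass, which may move any distance in either direction along a virtual line $\mathbb Z$. \emph{Forwarding} converts the plan into legal moves.

\paragraph{Tiles and admission.}
For $0\le i\le H$ put
\[
m_i=22H\cdot H^i,\qquad h_i=bm_i,\qquad \kappa_i=bH^i .
\]
Tiles are now defined by steps instead of rows. The tile $(i,X,Y)$ consists of the \emph{strip} of nodes $[Xm_i,(X+1)m_i)$ during the \emph{period} of steps $[Yh_i,(Y+1)h_i)$. Its parent is the tile of level $i+1$ that contains it.

The blocks are the tiles of levels $0,\dots,H-1$, with capacities $\kappa_i$ and threshold $0$. The first block of a packet is the level-$0$ tile in which it is injected. All destinations are equal, so we may break ties in Algorithm~\ref{alg:myopic} by order of injection. A block then keeps the first $\kappa_i$ packets offered to it. Whether a packet survives is thus known when it is injected, and we accept exactly the survivors.

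\paragraph{The plan.}
A tile of level $0$ holds the mass of its accepted packets at their injection nodes. A tile $(i,X,Y)$ with $i\ge1$ holds mass in its two \emph{homes}, the level-$i$ strips $X-2$ and $X+2$.

The tile $(i,X,Y)$ is \emph{drained} during the level-$i$ period $Y+1$ if $i=0$, and during period $Y+2$ if $1\le i<H$. In each step of that period, at each node, it gives up a $1/h_i$ fraction of the mass that it held there when the period began. This mass goes to its parent. Tiles of level $H$ are never drained.

A tile has received all of its mass before it is drained, because its last children are finished before step $((Y+1)H+2)h_{i-1}\le(Y+2)h_i$. For $i<H$, admission guarantees that this mass is at most $\kappa_i$.

In a given step, the level-$(i-1)$ tiles that are being drained within one level-$i$ strip have a common parent, and there are $H$ of them. We let $f_i(v,t)$ be the net mass that crosses the link $(v,v+1)$ from left to right in step $t$ on its way to tiles of level $i$. We write $F_i=\sum_{j\ge i}f_j$, so that $F_{H+1}=0$.

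\begin{algorithm}[H]
\caption{Information Gathering, step $t$}\label{alg:gather}
\For{$i=H,H-1,\dots,1$ and each level-$i$ strip $X$}{
Take the mass given up in this step by the level-$(i-1)$ tiles in the strip. Spread it uniformly over their parent's left home if $F_{i+1}(Xm_i,t)\ge0$, and over its right home otherwise\;
}
For each $v$, let $A(v,t)=\big\lfloor\sum_{s=0}^t\big(\tfrac12+F_1(v,s)\big)\big\rfloor$, with $A(v,-1)=0$\;
Node $v$ forwards a packet if $A(v,t)>A(v,t-1)$ and its buffer is nonempty\;
Accept the injected packets that survive the myopic selection, and drop the other injected packets\;
\end{algorithm}

The moves in step $t$ depend only on packets accepted before step $t$, so the algorithm is online. The term $\frac12$ can be viewed as a steady stream of dummy packets. Mass moves left in the plan when this stream is slowed down.

\subsection{Feasibility of the Gathering Algorithm}

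\begin{proposition}\label{prop:feasible}
Under Algorithm~\ref{alg:gather}, no buffer ever holds more than $B$ packets, and every accepted packet is delivered.
\end{proposition}

We derive this from two lemmas on the plan. Let $U(v,t)$ be the total mass at node $v$ at the end of step $t$.

\begin{lemma}\label{lem:storage}
For all $0\le v<n$ and all $t$, we have $0\le U(v,t)\le3b$.
\end{lemma}

\begin{proof}
At most two tiles of level $0$ hold mass at $v$, and each holds at most $b$. For $1\le i<H$, a tile holds at most $\kappa_i/m_i=b/m_0$ at each node. Node $v$ lies in the homes of two level-$i$ strips. A tile with period $Y$ holds mass only during periods $Y$, $Y+1$ and $Y+2$. So these levels contribute at most $6Hb/m_0\le b$ in total. Finally, $m_H\ge n$, so every nonempty tile of level $H$ has $X=0$, and its homes contain no real node.
\end{proof}

\begin{lemma}\label{lem:flux}
For all $v\in\mathbb Z$ and all $t$, we have $|F_1(v,t)|\le1/2$.
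\end{lemma}

\begin{proof}
Fix $t$ and omit it from the notation.

\emph{One strip.} The mass moved for the level-$i$ strip $X$ is at most $H\kappa_{i-1}/h_{i-1}=H/m_0$. It starts within $2m_{i-1}\le m_i$ nodes of the strip, hence in the strips $X-1$, $X$ and $X+1$. It ends entirely in strip $X-2$ or entirely in strip $X+2$. So all of it moves in the chosen direction, and it crosses only links $(v,v+1)$ with $v\in[(X-2)m_i,(X+3)m_i)$. Each link is used by at most five strips of level $i$.

\emph{Higher levels vary slowly.} Let $j\ge2$. The difference $f_j(v)-f_j(v-1)$ is the mass that tiles of level $j-1$ give up at $v$, minus the mass that tiles of level $j$ receive at $v$. The first amount comes from at most two tiles, each giving at most $(b/m_0)/h_{j-1}=1/(m_0m_{j-1})$. The second comes from at most two strips, each giving at most $(H/m_0)/m_j=1/(m_0m_{j-1})$. Hence $|f_j(v)-f_j(v-1)|\le2/(m_0m_{j-1})$. If strip $X$ of level $i\ge1$ uses the link $(v,v+1)$, then
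\begin{equation}\label{eq:smooth}
|F_{i+1}(v)-F_{i+1}(Xm_i)|\le3m_i\sum_{j>i}\frac{2}{m_0m_{j-1}}\le\frac{12}{m_0}.
\end{equation}

\emph{Cancellation.} We show by downward induction on $i$ that $|F_i(v)|\le(5H+12)/m_0$ for all $v$. This holds for $i=H+1$. For $i\le H$, the first part of the proof gives $|f_i(v)|\le5H/m_0$. If $|F_{i+1}(v)|\le12/m_0$, the bound follows.

Otherwise, by \eqref{eq:smooth}, $F_{i+1}(Xm_i)$ has the same sign as $F_{i+1}(v)$ for every strip $X$ that uses the link. All of these strips therefore move their mass against the sign of $F_{i+1}(v)$. This gives
\[
|F_i(v)|\le\max\{|F_{i+1}(v)|,\,5H/m_0\},
\]
which completes the induction. Since $H\ge2$, we have $(5H+12)/(22H)\le1/2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:feasible}]
By Lemma~\ref{lem:flux}, the increment $\delta(v,t)=A(v,t)-A(v,t-1)$ is $0$ or $1$. Fix $0\le v<n-1$, let $a(v,t)$ be the number of packets accepted at $v$ in step $t$, and put
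\[
\tilde U(v,t)=\sum_{s\le t}a(v,s)+A(v-1,t)-A(v,t).
\]
Without the floors in $A$, this expression would equal $U(v,t)$. So $\tilde U(v,t)$ is an integer at distance less than $1$ from $U(v,t)$. Lemma~\ref{lem:storage} then gives $0\le\tilde U(v,t)\le3b$, and $\tilde U(v,-1)=0$.

We claim that the actual load of $v$ at the end of step $t$ is at most $\tilde U(v,t)+1\le B$. Assume this for $t-1$. Once $v$ has had its chance to forward, its load is at most $\tilde U(v,t-1)+1-\delta(v,t)$. This holds also when the buffer was empty, because the bound is nonnegative. The node then receives at most $\delta(v-1,t)+a(v,t)$ packets, which proves the claim for $t$.

The input is finite, so eventually all mass rests at level $H$ and $F_1$ vanishes. From then on every nonempty node forwards a packet in every second step, and all accepted packets are delivered.
\end{proof}

\subsection{Throughput of the Gathering Algorithm}

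\begin{proof}[Proof of Theorem~\ref{thm:gather}]
By Proposition~\ref{prop:feasible}, $\ALG$ is the number of survivors. Let $O$ be the set of packets delivered by the optimum, and consider those injected in a given tile of level $i$. At the end of the tile's period, at most $m_iB$ of them are still stored in its strip. The others have crossed a single link during the period: the link leaving the strip, or the link into $n-1$ if that node lies in the strip. Their total number is therefore at most
\[
m_iB+h_i\le7bm_i=154H\kappa_i .
\]
Theorem~\ref{thm:forest} with $\lambda=1/(154H)$ completes the proof.
\end{proof}

Moving mass to the left in the plan exchanges the roles of different packets, which is harmless only when they share a destination. Whether $O(\log n/\log\log n)$ is achievable for arbitrary destinations, or by a local algorithm, remains open.

\end{document}
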